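# The least photon flux needed for steady-state phonon cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nanomechanical resonator cooled through a laser-pumped quantum dot in a cavity normally emits one photon per phonon removed. We determine the lowest steady-state phonon number compatible with a given photon flux, at any bath temperature, over all Hamiltonians and all feedback based on photon counting. When the optical dynamics is fast, the limit is attained by converting $K$ phonons into one photon, and each photon then heralds the mechanical ground state. For a hot bath, a resonator held at $n$ phonons loses at most $4n+1$ phonons per emitted photon, whereas ideal linear measurement feedback reaches only $2n+1$. Other measurements of the light can improve this law by at most a constant factor.

## I. Introduction

Keeping a nanomechanical resonator near its ground state requires continuous cooling, which is usually provided by scattered light [1,2]. The scattered photons also report on the cooling. Carlig and Macovei [3] studied a resonator carrying a laser-pumped quantum dot in a cavity, and obtained in a reduced model

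$$\kappa_a\langle a^\dagger a\rangle+\kappa_b\langle b^\dagger b\rangle=\kappa_b\bar n .\tag{1}$$

Here $a$ and $b$ are the optical and mechanical modes, $\kappa_a$ and $\kappa_b$ their damping rates, and $\bar n$ the thermal phonon number. Thus one photon leaves for each phonon removed. The same balance appears in photon-counting thermometry [4].

Several methods go beyond one phonon per photon. Two-phonon cooling and its residual occupation were analyzed in Ref. [5], and higher cooling resonances in Ref. [6]. The scattered light can be used for feedback [7] or for conditioning on the absence of counts [8]. Modular-variable cooling removes a fixed fraction of a large initial energy per spin reset [9]. The heat removed per photon was evaluated for linear optomechanics in Ref. [10]. Limits covering all controllers have been studied at fixed coupling strength [11] and fixed power [12]. To our knowledge, the corresponding limit at fixed photon flux has not been found.

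Here we find this limit and a scheme that attains it. Equation (1) becomes the first member of a family of balance relations whose strong-cooling endpoints trace out the optimum. The proof follows the ordered eigenvalues of the state, on which a Hamiltonian has no effect, an observation used for stationary states in Ref. [13]. Our estimate of the thermal term adapts the argument of De Palma, Trevisan and Giovannetti [14] to an oscillator entangled with other systems. The optimal scheme is a quantum counterpart of the threshold resetting used in classical control [15].

Section II defines the model and derives an inequality between a thermal current and the photon flux. Section III obtains the limit, shows that it is attained, and compares it with measurement-based cooling. Section IV is a summary.

## II. Theoretical framework

We take the setup of Ref. [3], with dot operators $S^\pm$ and $S_z$. Setting $\hbar=1$ and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, its master equation is

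$$\dot\rho=-i[H,\rho]+\sum_m\mathcal D[L_m]\rho+2\gamma_c\mathcal D[S_z]\rho+\Gamma\big(z\mathcal D[b]+\mathcal D[b^\dagger]\big)\rho .\tag{2}$$

The operators $L_1=\sqrt{2\gamma}\,S^-$ and $L_2=\sqrt{2\kappa_a}\,a$ describe photon emission, and $\gamma_c$ is the dephasing rate. The heating rate is $\Gamma=2\kappa_b\bar n>0$, and $z=1+1/\bar n$. By a *hot bath* we mean the limit $\bar n\to\infty$ at fixed $\Gamma$, so that $z=1$. The Hamiltonian of Ref. [3] is

$$H=\Delta S_z-\Delta_1a^\dagger a+\omega b^\dagger b+\Omega(S^++S^-)+g(a^\dagger S^-+aS^+)+\lambda S_z(b+b^\dagger),\tag{3}$$

with detunings $\Delta$ and $\Delta_1$, mechanical frequency $\omega$, Rabi frequency $\Omega$ and couplings $g$ and $\lambda$.

We do not restrict $H$ to this form. It may be any time-dependent Hamiltonian of the whole system, and it may depend on earlier photon counts and on independent random choices. The only property of the optical system that our bounds use is

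$$R\equiv\sum_mL_m^\dagger L_m\ \ge\ \frac{1-\Pi}{\tau}.\tag{4}$$

Here $\Pi$ projects onto the optical vacuum $|0\rangle$, with the dot unexcited and the cavity empty, and $\tau=1/(2\min\{\gamma,\kappa_a\})$ is the longest optical lifetime. The bounds therefore also cover several dots, several cavity modes and emission with recoil. As usual, we assume states regular enough that each term of Eq. (2) is trace class.

Let $\Phi$, $n$ and $p_k$ be the long-time averages of the photon flux $\langle R\rangle$, of $\langle b^\dagger b\rangle$, and of the probability of $k$ phonons. The number of phonons removed per photon is

$$\nu=\frac{2\kappa_b(\bar n-n)}{\Phi}.\tag{5}$$

For a sequence $r=(r_0,r_1,\dots)$, define

$$J_j(r)=\Gamma j\,(r_{j-1}-z\,r_j),\qquad j\ge1 .\tag{6}$$

If $r$ were a phonon distribution, $J_j$ would be the thermal probability current from level $j-1$ to level $j$. We shall apply it to the spectrum of the whole system instead.

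Resolve $\rho$ into unnormalized states $\sigma$, one for each record of emissions and random choices. This is allowed even with imperfect detectors, because the controller may ignore part of the record. Between emissions,

$$\dot\sigma=-i[H,\sigma]-\tfrac12\{R,\sigma\}+2\gamma_c\mathcal D[S_z]\sigma+\Gamma\big(z\mathcal D[b]+\mathcal D[b^\dagger]\big)\sigma .\tag{7}$$

Let $r_0\ge r_1\ge\dots$ be the eigenvalues of $\sigma$, and put $s_j=\sum_{k<j}r_k$. Let $P$ project onto the first $j$ eigenvectors at time $t$, and put $P'=1-P$.

By Ky Fan's principle, $s_j$ is the largest weight of $\sigma$ on any $j$-dimensional subspace. Hence $s_j$ is Lipschitz in the trace norm, and

$$s_j(t)-s_j(t-h)\le\mathrm{Tr}\,P[\sigma(t)-\sigma(t-h)].$$

It follows that $\dot s_j\le\mathrm{Tr}(P\dot\sigma)$ at almost every time.

Since $P$ commutes with $\sigma$, the Hamiltonian does not contribute to this trace, and the term with $R$ gives $-\mathrm{Tr}(RP\sigma)\le0$. For any operator $c$,

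$$\begin{aligned}\mathrm{Tr}(P\,\mathcal D[c]\sigma)&=\mathrm{Tr}(PcP'\sigma P'c^\dagger)-\mathrm{Tr}(P'cP\sigma Pc^\dagger)\\&\le r_j\|PcP'\|_2^2-r_{j-1}\|P'cP\|_2^2 ,\end{aligned}\tag{8}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For Hermitian $c$ the two norms are equal, so the dephasing contribution is not positive.

For the thermal terms, put $A=\|PbP'\|_2^2$ and $B=\|P'bP\|_2^2$. Then

$$A-B=\mathrm{Tr}(Pbb^\dagger)-\mathrm{Tr}(Pb^\dagger b)=j,$$

however strongly the eigenvectors entangle the resonator with the optical system. By Eq. (8), the thermal contribution is at most

$$\Gamma z(r_jA-r_{j-1}B)+\Gamma(r_jB-r_{j-1}A)=-J_j(r)-\Gamma(1+z)B\,(r_{j-1}-r_j).$$

The last term is not positive, so between emissions

$$\dot s_j\le-J_j(r).\tag{9}$$

If $r_{j-1}=0$, Eq. (9) follows directly, because then $J_j=0$ and $s_j=\mathrm{Tr}\,\sigma$, which cannot increase.

In a time $dt$, emissions create new records of total trace $\langle R\rangle dt$. For each of them, $s_j$ is at most the trace. Summing over records and using the linearity of $J_j$ gives

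$$\frac{d}{dt}\sum_{\rm records}s_j\le\langle R\rangle-J_j\Big(\sum_{\rm records}r\Big).$$

The sum on the left lies between 0 and 1. Let $\tilde r$ be the ordered spectrum summed over records and averaged over a time $t_f$. It is a probability distribution, and

$$J_j(\tilde r)\le\Phi\qquad\text{for all }j\ge1 .\tag{10}$$

At finite $t_f$, the right side is the mean flux plus $1/t_f$. The bounds below are continuous in $\Phi$, so this term drops out as $t_f\to\infty$.

## III. Results and discussion

**The limit.** We first construct the distributions that saturate Eq. (10). For an integer $K\ge1$, let

$$q^{(K)}_k=\frac1{\Theta_K}\sum_{j=k+1}^{K}\frac{z^{\,j-k-1}}{j},\qquad
\Theta_K=\sum_{j=1}^K\frac{z^j-1}{(z-1)j}=\sum_{i=1}^K\binom Ki\frac{\bar n^{\,1-i}}{i},\tag{11}$$

with $q_k^{(K)}=0$ for $k\ge K$. This distribution is normalized. Its current $J_j$ equals $\Gamma/\Theta_K$ for $j\le K$ and vanishes for $j>K$. Any distribution of mean $\mu$ has $\sum_jJ_j=\Gamma(1-\mu/\bar n)$. The current and the mean of $q^{(K)}$ are therefore

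$$\Phi_K=\frac{\Gamma}{\Theta_K},\qquad n_K=\bar n\Big(1-\frac K{\Theta_K}\Big).\tag{12}$$

Note that $\Theta_K\ge K$, and that $\Phi_K$ decreases from $\Phi_1=\Gamma$ to zero.

For $0<\Phi\le\Gamma$, write $\Phi=w\Phi_K+(1-w)\Phi_{K+1}$ with $0\le w\le1$, and define

$$q=w\,q^{(K)}+(1-w)\,q^{(K+1)},\qquad n_*(\Phi)=w\,n_K+(1-w)\,n_{K+1}.$$

Thus $n_*$ is the polygon through the points $(\Phi_K,n_K)$. For $\Phi>\Gamma$, put $q=q^{(1)}$ and $n_*=0$.

*Every control described in Sec. II satisfies*

$$\sum_{k<j}p_k\le\sum_{k<j}q_k+\Phi\tau\quad(j\ge1),\qquad\qquad n\ge n_*(\Phi)-\Gamma\tau .\tag{13}$$

The case $\Phi>\Gamma$ is trivial. Otherwise, put $\delta_k=\tilde r_k-q_k$. Since $J_j(q)=\Phi$ for $j\le K$, Eq. (10) gives

$$\delta_{j-1}\le z\,\delta_j,\qquad 1\le j\le K .$$

For $k>K$ we have $\delta_k=\tilde r_k\ge0$. So once $\delta_k$ is nonnegative, it stays nonnegative. As $\sum_k\delta_k=0$, all partial sums of $\delta$ are nonpositive:

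$$\sum_{k<j}\tilde r_k\le\sum_{k<j}q_k .\tag{14}$$

Let $\Pi_j$ project onto the $j$ states $|0,k\rangle$ with $k<j$ phonons. By Ky Fan's principle, applied to each record, its mean probability is at most the left side of Eq. (14). By Eq. (4), the mean probability of any optical excitation is at most $\Phi\tau$. This proves the first inequality in Eq. (13).

Summing the complementary probabilities over $j=1,\dots,K$ gives $n\ge n_*-K\Phi\tau$. Since $K\Phi\le K\Gamma/\Theta_K\le\Gamma$, the second inequality follows.

The correction $\Gamma\tau$ is the number of thermal phonons arriving during one optical lifetime. For $\kappa_a\le\gamma$ it equals $\kappa_b\bar n/\kappa_a$, which is also the small parameter of ground-state cooling in Ref. [3]. Equation (13) converts a measured total flux into a constraint on the whole phonon distribution, without any knowledge of $H$.

**A scheme that attains the limit.** Consider Eq. (2) with

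$$H_K=(\eta_aa^\dagger+\eta_sS^+)\,b^K+g\,a^\dagger S^-+{\rm H.c.},\qquad(\eta_a,\eta_s)\ne(0,0).\tag{15}$$

Let $N=a^\dagger a+S^+S^-$ and $Q=b^\dagger b+KN$. The Hamiltonian and the dephasing conserve $Q$, while each emission lowers it by $K$. Stationarity of $\langle Q\rangle$ gives the exact relation

$$K\big(\kappa_a\langle a^\dagger a\rangle+\gamma\langle S^+S^-\rangle\big)+\kappa_b\langle b^\dagger b\rangle=\kappa_b\bar n ,\tag{16}$$

that is, $\nu=K$. The resonant reduced model of Ref. [3], and with it Eq. (1), is the case $K=1$, $\eta_s=g=0$.

*Let $\kappa_b\to0$ with $\bar n$, $K$ and the optical parameters fixed. Then the steady states satisfy*

$$p\to q^{(K)},\qquad n\to n_K,\qquad \Phi/\Gamma\to1/\Theta_K ,\tag{17}$$

*and an emitted photon leaves the system in $|0,0\rangle$ with probability tending to one.*

To prove this, we first bound the moments. Equation (16) gives $n\le\bar n$ and $\langle N\rangle\le\Phi\tau\le\Gamma\tau/K$. Stationarity of $\langle Q^2\rangle$ gives

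$$\Gamma\big\langle(b^\dagger b+1)(2Q+1)-z\,b^\dagger b\,(2Q-1)\big\rangle=K\langle R(2Q-K)\rangle\ge0 .$$

Using $Q\ge b^\dagger b$, we obtain

$$2(z-1)\langle(b^\dagger b)^2\rangle\le2\langle Q\rangle+1+(1+z)n ,$$

which stays bounded. The steady states therefore form a precompact family in trace norm. Along a convergent subsequence, expectations of functions growing at most linearly in $b^\dagger b$ also converge.

Let $\rho_0$ be a limit point. Since $\langle N\rangle\to0$, it has the form $|0\rangle\langle0|\otimes\rho_b$. Each matrix element of Eq. (2) involves only finitely many elements of $\rho$, so we may take the limit in the stationary equation. The optical dissipators annihilate $\rho_0$, which leaves $[H_K,\rho_0]=0$.

Take the matrix element of this commutator between $|0,k\rangle$ and a state with one optical excitation and $k-K$ phonons. It gives $\eta_{a,s}\sqrt{k!/(k-K)!}\;p_k=0$. Hence $p_k=0$ for $k\ge K$ in the limit.

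Next, let $f_k$ be any sequence of period $K$. The operator $f(b^\dagger b)$ commutes with $H_K$ and with all optical jump operators. Its stationarity gives, for every $\kappa_b>0$,

$$\frac1\Gamma\sum_{j\ge1}J_j(p)\,(f_j-f_{j-1})=0 .$$

In the limit only the terms $j\le K$ remain. Their differences $f_j-f_{j-1}$ are arbitrary apart from having zero sum. Hence $J_j(p)/\Gamma$ has the same value for $j=1,\dots,K$. Together with $p_K=0$ and normalization, this fixes $p=q^{(K)}$. All limit points thus have the same distribution, and Eq. (16) gives the limit of the flux.

Finally, let $\Phi'$ be the rate of emissions that end in $|0,0\rangle$. Since $H_K|0,0\rangle=0$, stationarity of that state's population gives

$$\Phi'/\Gamma=\langle0,0|\rho|0,0\rangle-z\langle0,1|\rho|0,1\rangle\ \to\ 1/\Theta_K .$$

Therefore $\Phi'/\Phi\to1$, which completes the proof.

Using $H_K$ in a fraction $w$ of the runs and $H_{K+1}$ in the rest reaches every other point of the polygon. Thus $n_*(\Phi)$ is the exact optimum in the fast-optics limit $\Gamma\tau\to0$, and no detector is needed to reach it. The bath drives the resonator up from $|0,0\rangle$, and on reaching level $K$ the resonator is reset with a single photon.

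For $K=2$, Eq. (12) gives $n_2=1/(4+1/\bar n)$. This is the residual occupation of two-phonon cooling found in Ref. [5]. Equation (13) shows that no Hamiltonian does better at the same flux when $\Gamma\tau\to0$.

The heralding is also a stronger form of cooling detection than that of the linear model. There, by Wick's theorem, a count leaves $n+|\langle a^\dagger b\rangle|^2/\langle a^\dagger a\rangle\ge n$ phonons on average. Here a count leaves none, although the mean occupation $n_K$ may be large.

**Phonons per photon.** For a hot bath, Eqs. (11) and (12) reduce to

$$q_k^{(K)}=\frac1K\sum_{j=k+1}^K\frac1j,\qquad\Phi_K=\frac\Gamma K,\qquad n_K=\frac{K-1}4 .$$

These points lie on the convex curve $n=(\Gamma/\Phi-1)/4$, so the polygon lies on or above it. Since now $\nu=\Gamma/\Phi$, Eq. (13) gives

$$\nu\le4(n+\Gamma\tau)+1 .\tag{18}$$

The scheme (15) attains $\nu=4n+1$ at each integer $\nu$, on taking $\kappa_b\to0$ and then $\bar n\to\infty$.

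At finite temperature it does at least as well. The ratio of consecutive coefficients $\binom Ki/i$ in Eq. (11) is $i(K-i)/(i+1)^2\le(K-1)/4$. Hence $\bar n(\Theta_K-K)\le(K-1)\Theta_K/4$, which is $K\ge4n_K+1$.

For comparison, consider ideal linear feedback. Eliminate the optical mode, leaving an output operator $L=ub+vb^\dagger$ with $u,v\ge0$. This includes anti-Stokes scattering ($v=0$) and position measurement ($u=v$). For perfect homodyne detection, the standard Gaussian filter [7] changes the variances of $x=b+b^\dagger$ and $y=i(b^\dagger-b)$ at the rates

$$\begin{aligned}\dot V_x&=-(u^2-v^2)V_x+(u-v)^2-[(u+v)V_x-(u-v)]^2,\\ \dot V_y&=-(u^2-v^2)V_y+(u+v)^2 .\end{aligned}$$

Ideal feedback cancels the conditional mean, and fast mechanical rotation makes $V_x=V_y=2n+1$. Adding the bath gives

$$2\kappa_b(\bar n-n)=(u+v)^2\,n(n+1),\qquad\Phi=u^2n+v^2(n+1).$$

The Cauchy–Schwarz inequality then yields

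$$\nu_{\rm linear}\le2n+1 .\tag{19}$$

For $v=0$ one finds $\nu=n+1$. The same variance equation governs conditioning on zero anti-Stokes counts [8].

As an example, take $\bar n=10$ and the flux $\Phi_4\approx0.232\,\Gamma$. The closed expressions above give:

| Method | Phonon number at this flux |
|---|---|
| One phonon per photon, Eq. (1) | $7.68$ |
| Ideal linear feedback, Eq. (19) | at least $1.36$ |
| Four-phonon conversion, equal to the limit $n_*$ | $0.73$ |

**Realization with the quantum dot.** The results above are exact statements about Eq. (2). Obtaining $H_K$ from the particular Hamiltonian (3) requires two standard approximations.

With $\epsilon=\lambda/\omega$, the polaron transformation $e^{\epsilon S_z(b^\dagger-b)}$ removes the last term of Eq. (3) and replaces $S^+$ by $S^+e^{\epsilon(b^\dagger-b)}$. Tune the laser so that $\Delta=-\Delta_1=K\omega$. The free Hamiltonian is then $\omega Q$ up to a constant. The rotating-wave approximation, taken at leading order in the Lamb–Dicke parameter $\epsilon$, gives Eq. (15) with

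$$\eta_a=0,\qquad\eta_s=\Omega\,(-\epsilon)^K/K! .$$

The requirements can be estimated as follows. Let $\gamma'\ll\omega$ be the cavity-broadened linewidth of the dot. The conversion rate, of order $K!\eta_s^2/\gamma'$, should exceed $K\Gamma$. The off-resonant flux, of order $\gamma'\Omega^2/(K\omega)^2$, should stay below $\Gamma/K$. Both conditions can hold when $\omega\epsilon^K\gg\sqrt{K!}\,\gamma'$, so large $K$ demands very well resolved sidebands.

**Arbitrary measurements of the light.** Equation (13) does not cover feedback that uses a local oscillator. Suppose now that the emitted light is stored, processed and measured in any way, and that the classical outcomes control $H$.

*For every $T>0$ and $j\ge1$,*

$$\sum_{k<j}p_k\le\left(\sqrt{\frac{j}{1+m(T)}}+\sqrt{\Phi T}\right)^2+\Phi\tau,\qquad m(T)=\bar n\,(1-e^{-2\kappa_bT}).\tag{20}$$

We use a hybrid argument of the kind familiar from quantum query bounds [16]. Purify the system, the baths and the receiver into a vector $\Psi$. In a step $dt$, emission acts as an isometry $E_0+E_1$. Here $E_0=e^{-R\,dt/2}$ leaves the outgoing time bin empty, while $E_1$ occupies it, with $\|E_1\Psi\|^2\le\langle R\rangle dt$.

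Let $\Psi'$ coincide with $\Psi$ at the start of a window of length $T$, and let it evolve with $E_1$ omitted. The ranges of $E_0$ and $E_1$ are orthogonal, so

$$\|(E_0+E_1)\Psi-E_0\Psi'\|^2\le\|\Psi-\Psi'\|^2+\langle R\rangle dt .$$

All other operations are isometries common to both vectors. At the end of the window, therefore, $\|\Psi-\Psi'\|^2\le\int\langle R\rangle dt$.

In $\Psi'$ the receiver obtains only vacuum during the window, so all its outcomes can be generated at the start. Given these outcomes, the system begins in a normalized state and follows Eq. (7) with a prescribed Hamiltonian. Thus Eq. (9) applies. Introduce

$$G_k(s)=\frac1{1+m(s)}\left(1-\frac{e^{-2\kappa_bs}}{1+m(s)}\right)^k .$$

This decreases with $k$, equals $\delta_{k0}$ at $s=0$, and satisfies

$$\partial_sG_k=\Gamma\big[(k+1)(G_{k+1}-G_k)+zk(G_{k-1}-G_k)\big].$$

Measure $t$ from the start of the window, and let

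$$W(t)=\sum_kG_k(T-t)\,r_k(t)=\sum_{j\ge1}(G_{j-1}-G_j)\,s_j(t).$$

Equation (9) gives $\dot W\le-\sum_kr_k\,\partial_sG_k-\sum_j(G_{j-1}-G_j)J_j=0$. Hence

$$r_0(T)=W(T)\le W(0)\le\frac1{1+m(T)},\qquad\text{so}\qquad\|\Pi_j\Psi'\|^2\le\frac{j}{1+m(T)} .$$

Now use $\|\Pi_j\Psi\|\le\|\Pi_j\Psi'\|+\|\Psi-\Psi'\|$, and average over the position of the window with Minkowski's inequality. Adding the excitation probability, at most $\Phi\tau$, proves Eq. (20).

For a hot bath, $m(T)=\Gamma T$. Choosing $T=\sqrt{j/(\Gamma\Phi)}$ shows that the probability of at least $j$ phonons is at least $1-\Phi\tau-4\sqrt{j/\nu}$. For $\Phi\tau<1$, the sum of these probabilities over $j\ge1$ is at least the integral of the positive part over $j\ge0$, minus one. The integral equals $\nu(1-\Phi\tau)^3/48$, and so

$$\nu\le\frac{48\,(n+1)}{(1-\Phi\tau)^3}.\tag{21}$$

The linear law (18) therefore holds, up to a constant factor, for every receiver. We do not claim that 48 is the best constant.

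## IV. Summary

We have bounded the steady-state phonon distribution of an optically cooled resonator in terms of the emitted photon flux. The bound (13) holds at every temperature, for all Hamiltonians and all photon-counting feedback. It is attained for fast optical dynamics by $K$-phonon conversion, in which each photon heralds the mechanical ground state. For a hot bath the optimum is $4n+1$ phonons per photon. This compares with one in the scheme of Ref. [3] and at most $2n+1$ for ideal linear feedback. The exact optimum at finite $\Gamma\tau$, and the best constant for arbitrary receivers, remain open.
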